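\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\conv}{conv}

\title{On prime decompositions of infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Simplicial decompositions; prime graphs; chordal graphs; elimination orderings.}
\subjclass[2020]{05C63, 05C40, 05C75, 03E05}

\begin{document}

\begin{abstract}
A graph is prime if no clique separates it. Halin showed in 1964 that all graphs without infinite cliques have simplicial decompositions into primes, but that some countable graphs do not. This left the problem of determining which graphs have such a decomposition.

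We solve Halin's problem for graphs of every cardinality: a decomposition into primes exists if and only if none of three obstructions occurs. Only two of them can appear in countable graphs. The same obstructions determine which chordal graphs have a perfect elimination well-ordering.

We also characterise the connected graphs with a simplicial tree-decomposition into finite primes. This answers a question that Pitz, Real and Schaut recently studied for chordal graphs.
\end{abstract}

\maketitle

\section{Introduction}

A graph is \defn{prime} if no clique, not even the empty one, separates two of its vertices. Every finite graph can be assembled from primes by pasting them along cliques, one at a time. For infinite graphs the pasting is allowed to continue transfinitely. Let $(B_\lambda)_{\lambda<\sigma}$ be a sequence of induced subgraphs of $G$, and put $G_\mu=\bigcup_{\lambda<\mu}B_\lambda$ and $S_\mu=G_\mu\cap B_\mu$. The sequence is a \defn{simplicial decomposition} of $G$, with \defn{factors} $B_\lambda$, if
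\begin{enumerate}[label=(S\arabic*)]
\item $G_\sigma=G$,
\item every $S_\mu$ is complete, and
\item no $S_\mu$ contains a factor $B_\lambda$ with $\lambda\leq\mu$.
\end{enumerate}
It is a \defn{simplicial tree-decomposition} if, in addition, every $S_\mu$ with $\mu>0$ lies in a single earlier factor. The theory begins with the following result from \cite{Halin64}.

\begin{theorem}[Halin 1964]\label{thm:Halin}
If all cliques of a graph are finite, then it has a simplicial decomposition into primes.
\end{theorem}

Halin also found a countable graph with no such decomposition. The problem of determining which graphs have one dates from this work; see the introduction of \cite{DiestelMinors} and the survey \cite{DiestelSurvey}. Diestel \cite{DiestelMinors,DiestelII} characterised the countable graphs with a simplicial \emph{tree}-decomposition into primes. For \defn{chordal} graphs, those whose only induced cycles are triangles, increasingly general sufficient conditions for such a tree-decomposition were given by Halin \cite{Halin84}, K\v{r}\'i\v{z} and Thomas \cite{KT}, Chudnovsky, Nguyen, Scott and Seymour \cite{CNSS}, and Pitz, Real and Schaut \cite{PRS}. To our knowledge, the original problem has remained open even for countable chordal graphs.

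Our main result solves it for all graphs. Like the theorem in \cite{DiestelII}, it is phrased in terms of sides. Two vertices are \defn{close} if no clique avoiding both of them separates them. In a chordal graph this just means that they are equal or adjacent. A \defn{side} is a non-empty connected vertex set $C$ whose neighbourhood $N(C)$ is a clique. A set $A\subseteq N(C)$ is \defn{small} (for $C$) if some vertex of $C$ is close to all vertices of $A$, and \defn{large} otherwise. The side $C$ is \defn{accessible} if $N(C)$ is small, and \defn{inaccessible} otherwise.

The \defn{shadow} on $C$ of a vertex $x\notin C$ is the following subset of $N(C)$:
\[
\sh_C(x)=\begin{cases}\{x\}&\text{if }x\in N(C),\\ N(D)&\text{if $x$ lies in the component $D$ of }G-N(C).\end{cases}
\]
We say that $x$ lies \defn{behind} $C$ if its shadow is large, and that a set lies behind $C$ if all its vertices do. A vertex set $X$ \defn{surrounds} $C$ if $X\cap C=\emptyset$ and those shadows $\sh_C(x)$ with $x\in X$ that are small have a large union. The three obstructions are as follows.
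\begin{itemize}
\item A \defn{regress} is an infinite sequence $C_0,C_1,\dots$ of sides, not necessarily distinct, such that for every $n$ some vertex of $N(C_n)$ lies behind $C_{n+1}$.
\item A side $Z$ is \defn{eclipsed} if the set
\[F(Z):=N(Z)\cap\bigcup\{N(C)\colon Z\text{ lies behind the side }C\}\]
is large for $Z$.
\item A \defn{siege} is a sequence $(x_\alpha)_{\alpha<\kappa}$ of vertices, with $\kappa$ regular and uncountable, such that for stationarily many $\delta<\kappa$ the set $\{x_\alpha\colon\alpha<\delta\}$ surrounds a side containing $x_\delta$.
\end{itemize}

\begin{theorem}\label{thm:main}
A graph has a simplicial decomposition into primes if and only if it has no regress, no eclipsed side and no siege.
\end{theorem}

None of the three obstructions can be omitted, as we show in Section~\ref{sec:examples}. Halin's example is the simplest instance of an eclipsed side. Sieges are modelled on the stationary obstructions to countable colouring number \cite{BCKR} and to normal spanning trees \cite{Pitz}. A siege has uncountably many distinct terms, so the countable case reads as follows.

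\begin{corollary}
A countable graph has a simplicial decomposition into primes if and only if it has no regress and no eclipsed side.
\end{corollary}

Call a linear ordering of the vertices of a graph \defn{perfect} if the earlier neighbours of each vertex form a clique. By a theorem of Fulkerson and Gross \cite{FG} and compactness, the graphs with a perfect ordering are exactly the chordal ones. Transfinite constructions need a perfect \emph{well}-ordering, and our proof determines when there is one.

\begin{corollary}\label{cor:chordal}
A chordal graph has a perfect well-ordering if and only if it has no regress, no eclipsed side and no siege. Moreover, a chordal graph of singular cardinality has a perfect well-ordering as soon as all its induced subgraphs of smaller cardinality do.
\end{corollary}

Our second theorem concerns finite factors. Pitz, Real and Schaut \cite{PRS} highlight the question of when the primes in a simplicial tree-decomposition can be taken finite, and they characterise the graphs with a tree-decomposition into finite cliques. Combining their use of a finiteness theorem of Halin with our reduction to chordal graphs answers the general question.

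\begin{theorem}\label{thm:finite}
A connected graph has a simplicial tree-decomposition into finite primes if and only if
\begin{enumerate}
\item it has a normal spanning tree,
\item no two distinct sides have the same infinite neighbourhood, and
\item every finite set of pairwise close vertices lies in a finite maximal prime induced subgraph.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:reduction} we reduce Theorem~\ref{thm:main} to the existence of perfect well-orderings, and in Section~\ref{sec:necessity} we show that these exclude the obstructions. The converse, in Section~\ref{sec:sufficiency}, has three parts. Using elementary submodels, we list the vertices so that no initial segment surrounds a side. Before each vertex $v$ we then insert a vertex from every side that $v$ lies behind. Finally, an Extension Lemma orders the convex hulls of the resulting initial segments greedily.

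We work in ZFC. Undefined terms are as in \cite{DiestelBook} and \cite{Kunen}.

\section{A reduction to chordal graphs}\label{sec:reduction}

Cliques and components are treated as vertex sets, and $V$ denotes the vertex set of $G$. The neighbourhood $N(X)$ is disjoint from $X$, and $N[X]=X\cup N(X)$. A vertex \defn{dominates} a set if it is adjacent to all its elements. We often use that a clique meeting $X$ is contained in $N[X]$.

A vertex set $H$ is \defn{convex} if it contains every induced path with both ends in $H$. Equivalently, all components of $G-H$ are sides. In particular, the union of a clique $K$ and any family of components of $G-K$ is convex. Intersections of convex sets and unions of chains of convex sets are convex. We write $\conv(X)$ for the least convex set containing $X$.

\subsection{Preliminaries about sides}
The first lemma is folklore. Its second part is a variant of \cite[Lemma~2.1]{PRS}.

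\begin{lemma}\label{lem:basic}
Let $C$ be a side of a chordal graph $G$.
\begin{enumerate}
\item For every vertex $s$, all components of $G-N[s]$ are sides. Hence distinct close vertices are adjacent, and a subset of $N(C)$ is small exactly when a vertex of $C$ dominates it.
\item Every finite connected set $Q\subseteq C$ has a vertex dominating $N(Q)\cap N(C)$. Hence finite subsets of $N(C)$ are small, and so are finite unions of small sets.
\item If $C$ is accessible and $v\in C$, then some vertex of $C\cap\conv(N(C)\cup\{v\})$ dominates $N(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that such a component has two non-adjacent neighbours. A shortest path between them through the component forms, with $s$, an induced cycle of length at least four.

(ii) Put $S=N(C)$ and choose $q\in Q$ with $N(q)\cap S$ maximal under inclusion. Suppose that $s\in N(Q)\cap S$ is not adjacent to $q$. Take an induced path $q\dots q's$ in $Q\cup\{s\}$. By maximality, some $s'\in S$ is adjacent to $q$ but not to $q'$. If $u$ is the last neighbour of $s'$ on $q\dots q'$, then $u\dots q'ss'u$ is an induced cycle of length at least four, a contradiction. For the second assertion, note that every finite subset of $C$ lies in a finite connected one.

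(iii) Let $P$ be a shortest path in $C$ from $v$ to a vertex $w$ dominating $N(C)$. If $w\neq v$, then by (ii) some $s\in N(C)$ has no neighbour on $P-w$. So $w$ lies on an induced $v$--$s$ path.
\end{proof}

It follows that, in a chordal graph, finite sets surround no side. Also, if $X\cup Y$ surrounds a side, then so does $X$ or $Y$.

Next we show that the small shadows of a surrounding set can be recovered without knowing the side. Put $P(x,x,x)=\{x\}$. For any other triple of vertices, let $P(x,y,z)$ be the neighbourhood of the union of all connected sets $Q\ni x$ for which $G-N[Q]$ contains a $y$--$z$ path.

\begin{lemma}\label{lem:triple}
Suppose that $X$ surrounds a side $C$ of a chordal graph. If $x\in X$ has a small shadow on $C$, then $\sh_C(x)=P(x,y,z)$ for some $y,z\in X$.
\end{lemma}

\begin{proof}
Put $S=N(C)$. We may assume that $x$ lies in a component $D$ of $G-S$. Choose $y,z\in X$ with small shadows such that there are vertices
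\[t\in\sh_C(y)\setminus N(D)\quad\text{and}\quad t'\in\sh_C(z)\setminus\bigl(N(D)\cup\sh_C(y)\bigr).\]
Then $G-N[D]$ contains a $y$--$z$ path through the edge $tt'$. On the other hand, $y$ and $z$ have different shadows, so every $y$--$z$ path meets $S$. Thus any $Q$ as in the definition satisfies $S\not\subseteq N[Q]$. It therefore avoids the clique $S$ and lies in $D$. Hence $P(x,y,z)=N(D)$.
\end{proof}

\subsection{The closeness graph}
For an arbitrary graph $G$, let $G^*\supseteq G$ be the graph on $V$ in which distinct vertices are adjacent if they are close in $G$. The link between closeness, convexity and primes belongs to the basic theory of simplicial decompositions \cite{DiestelI,DiestelII}. We prove the facts that we need.

\begin{lemma}\label{lem:star}
Every graph $G$ has the following properties.
\begin{enumerate}
\item If $S$ is a clique of $G$, then $G-S$ and $G^*-S$ have the same components, and each of them has the same neighbourhood in $G$ and $G^*$.
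\item The graph $G^*$ is chordal.
\item If $x\neq y$ are non-adjacent in $G$, then any two vertices close to both $x$ and $y$ are close to each other.
\item The maximal cliques of $G^*$ are the vertex sets of the maximal prime induced subgraphs of $G$.
\item Each of the three obstructions occurs in $G$ if and only if it occurs in $G^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A component $D$ of $G-S$ is separated from $V\setminus N_G[D]$ by the clique $N_G(D)$.

(ii) Two non-consecutive vertices of an induced cycle of $G^*$ would be separated by a clique of $G$. By (i), this clique meets both arcs between them, which gives a chord.

(iii) A clique separating the two vertices would contain both $x$ and $y$.

(iv) The vertices of a prime induced subgraph are pairwise close. So it suffices to show that $G[B]$ is prime for each maximal clique $B$ of $G^*$. Let $z$ be an inner vertex of an induced path of $G$ with ends in $B$. A clique separating $z$ from a vertex of $B$ would meet this path on both sides of $z$, which is impossible. So $z\in B$, and $B$ is convex in $G$. Hence a clique separating two vertices in $G[B]$ would also separate them in $G$.

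(v) By (i), the sides of $G$ are the sides of $G^*$ whose neighbourhoods are cliques of $G$. They have the same shadows and small sets in both graphs. Any other side $C$ of $G^*$ has two neighbours $x,y$ that are non-adjacent in $G$. By Lemma~\ref{lem:basic}(ii), some vertex of $C$ is close to both, and by (iii) it is close to all of $N_{G^*}(C)$. Thus $G$ and $G^*$ have the same inaccessible sides. The obstructions involve only inaccessible sides, once the first term of a regress is dropped.
\end{proof}

\begin{lemma}\label{lem:toorder}
Let $(B_\lambda)_{\lambda<\sigma}$ be a simplicial decomposition of $G$ into primes, and let $\ell(v)$ be the least $\lambda$ with $v\in B_\lambda$. If $u$ and $v$ are close and $\ell(u)\leq\ell(v)$, then $u\in B_{\ell(v)}$. Hence every well-ordering of $V$ along which $\ell$ is non-decreasing is perfect for $G^*$.
\end{lemma}

\begin{proof}
If an edge $xy$ first appears in $B_\nu$, then by (S2) its ends do not both lie in $G_\nu$. So $\nu=\max\{\ell(x),\ell(y)\}$.

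Now let $\mu=\ell(v)$ and suppose that $u\notin B_\mu$. As $u$ and $v$ are close, $G-S_\mu$ contains an induced $u$--$v$ path $P$. Let $\nu\geq\mu$ be the largest value of $\ell$ on $P$, and let $P'$ be a maximal subpath on which $\ell=\nu$. By the first paragraph, the neighbours of $P'$ on $P$ lie in $S_\nu$. If $\nu=\mu$, there is such a neighbour since $u\notin P'$, although $P$ avoids $S_\mu$. If $\nu>\mu$, there are two of them, and they span a chord of $P$. Both cases are contradictory.
\end{proof}

\begin{lemma}\label{lem:todecomposition}
Let $(B_\mu)_{\mu<\sigma}$ be maximal cliques of $G^*$ that cover $V$. Suppose that for each $\mu$ some component $E$ of $G^*-\bigcup_{\lambda<\mu}B_\lambda$ satisfies $N_{G^*}(E)\subsetneq B_\mu\subseteq N_{G^*}[E]$. Then the graphs $G[B_\mu]$ form a simplicial decomposition of $G$ into primes.
\end{lemma}

\begin{proof}
By induction, every edge of $G^*$ with both ends in $\bigcup_{\lambda<\mu}B_\lambda$ lies in some $B_\lambda$ with $\lambda<\mu$. This gives (S1). It also shows that any two vertices $x,y$ of $S_\mu$ lie in some earlier $B_\lambda\neq B_\mu$. If they were non-adjacent in $G$, then $B_\lambda\cup B_\mu$ would be a clique of $G^*$ by Lemma~\ref{lem:star}(iii), contrary to maximality. This gives (S2). As $S_\mu$ is properly contained in the clique $B_\mu$, it contains no maximal clique, so (S3) holds. The factors are prime by Lemma~\ref{lem:star}(iv).
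\end{proof}

In a perfect ordering, \emph{the latest vertex of an induced path is one of its ends}. In particular, all initial segments are convex.

\begin{lemma}\label{lem:reduction}
A graph $G$ has a simplicial decomposition into primes if and only if $G^*$ has a perfect well-ordering.
\end{lemma}

\begin{proof}
One direction is Lemma~\ref{lem:toorder}. For the other, we work in $G^*$ with a perfect well-ordering. Call $H\subseteq V$ \emph{initial} if, for every component $E$ of $G^*-H$, all of $N(E)$ precedes $\min E$. The empty set is initial, and so are unions of chains of initial sets. If $H$ is initial and $E$ is a component of $G^*-H$, then $H\cup\{\min E\}$ is initial. Moreover, an induced path from $\min E$ through $E$ to a vertex of $N(E)$ can have no inner vertex. So $N(E)$ consists of earlier neighbours of $\min E$, and $N(E)\cup\{\min E\}$ is a clique.

Given such $H$ and $E$, use Zorn's lemma to choose $B$ maximal among the cliques with $N(E)\cup\{\min E\}\subseteq B\subseteq N[E]$ for which $H\cup B$ is initial. Suppose that some vertex $w$ dominates $B$. Then $w\in E$, and the component $E'$ of $G^*-(H\cup B)$ containing $w$ has $N(E')=B$. So we could add $\min E'$ to $B$, a contradiction. Thus $B$ is a maximal clique of $G^*$. Starting from $H=\emptyset$ and repeating this step, with unions at limits, we obtain a sequence as in Lemma~\ref{lem:todecomposition}.
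\end{proof}

\section{The three obstructions}\label{sec:necessity}

\subsection{Necessity}
A perfect well-ordering has to enter a side early, and has to finish its neighbourhood before going behind it. The next lemma makes this precise.

\begin{lemma}\label{lem:forced}
Let $<$ be a perfect well-ordering of a chordal graph $G$, let $C$ be a side, and let $c=\min C$.
\begin{enumerate}
\item Let $s\in N(C)$. If $s<c$, then $s$ is adjacent to $c$. If $s>c$, then $s$ has an earlier neighbour in $C$.
\item If $x<c$, then all of $\sh_C(x)$ precedes $c$.
\item If $v$ lies behind $C$, then all of $N(C)$ precedes $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in N(C)$, let $P_s$ be an induced $c$--$s$ path in $C\cup\{s\}$. Its latest vertex is an end, which gives (i). Now let $x$ lie in a component $D\neq C$ of $G-N(C)$. For $s\in N(D)$, the path $P_s$ extends through $D$ to an induced $c$--$x$ path. So all of $N(D)$ precedes $\max\{c,x\}$, and (ii) follows.

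For (iii), let $D$ be the component of $G-N(C)$ containing $v$. By (i) and (ii) we have $v>c$. Hence the convex set $H=\{x\colon x\leq v\}$ contains $c$ and $N(D)$. Suppose that some $u\in N(C)$ lies in a component $E$ of $G-H$. The clique $N(E)$ contains $N(D)$. Following $P_u$ from $u$ to its first vertex in $H$, we see that it also contains a vertex of $C$. So $N(D)$ is small for $C$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:necessity}
A chordal graph with a perfect well-ordering has no regress, no eclipsed side and no siege.
\end{lemma}

\begin{proof}
Given a regress, choose $u_n\in N(C_n)$ behind $C_{n+1}$. Then $u_0>u_1>\cdots$ by Lemma~\ref{lem:forced}(iii), which is impossible. For any side $Z$, the same lemma shows that $F(Z)$ precedes $\min Z$ and is therefore dominated by $\min Z$. So $Z$ is not eclipsed.

Suppose that $(x_\alpha)_{\alpha<\kappa}$ is a siege, and put $X_\delta=\{x_\alpha\colon\alpha<\delta\}$. For each $\delta$ in a stationary set $\Sigma_0$, fix a side $C_\delta\ni x_\delta$ surrounded by $X_\delta$, and write $T_\delta=N(C_\delta)$. We shall use the following twice.
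\begin{enumerate}[label=$(*)$]
\item Let $\Sigma\subseteq\Sigma_0$ be stationary, and let $A_\delta$ be small for $C_\delta$ for each $\delta\in\Sigma$. Then there is a set $P$ such that $P\subseteq T_\delta$ and $P\not\subseteq A_\delta$ for stationarily many $\delta\in\Sigma$.
\end{enumerate}
Indeed, some vertex of $X_\delta$ has a small shadow on $C_\delta$ that is not contained in $A_\delta$. By Lemma~\ref{lem:triple}, this shadow is determined by three indices below $\delta$. Fodor's lemma makes these indices constant on a stationary set.

Apply $(*)$ with $A_\delta=T_\delta\cap N(\min C_\delta)$ to obtain $P$ and a stationary set $\Sigma_1$. We claim that $C_\delta\subsetneq C_\gamma$ for all $\gamma<\delta$ in $\Sigma_1$. Note that $x_\gamma\in C_\gamma\setminus C_\delta$.

Suppose first that $T_\gamma$ meets $C_\delta$. Then $T_\delta$ meets $C_\gamma$, since otherwise $C_\gamma\subseteq C_\delta$. Hence $T_\delta\subseteq N[C_\gamma]$, and $T_\gamma\cap T_\delta$ is small for $C_\gamma$. So the shadow on $C_\gamma$ of some $x\in X_\gamma$ contains a vertex $t\in T_\gamma\setminus T_\delta\subseteq C_\delta$. There is an $x$--$t$ path that meets $N[C_\gamma]$ only in $t$, and thus avoids $T_\delta$. Then $x\in C_\delta\cap X_\delta$, a contradiction.

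Thus $C_\delta$ lies in a component of $G-T_\gamma$. By Lemma~\ref{lem:forced}(i), the set $P$ has a vertex later than $\min C_\gamma$ and a vertex later than $\min C_\delta$. The later of these two has earlier neighbours $a\in C_\gamma$ and $a'\in C_\delta$. As the ordering is perfect, $a$ and $a'$ are equal or adjacent. So that component is $C_\gamma$, and the claim follows.

For $\gamma\in\Sigma_1$, let $\gamma'$ be the next element of $\Sigma_1$. By the claim, $T_{\gamma'}$ meets $C_\gamma$, so $T_\gamma\cap T_{\gamma'}$ is small for $C_\gamma$. Applying $(*)$ to these small sets, we find $\gamma<\delta$ in $\Sigma_1$ with $T_\gamma\cap T_\delta\not\subseteq T_{\gamma'}$. But every vertex of $T_\gamma\cap T_\delta$ lies outside $C_{\gamma'}\subseteq C_\gamma$ and has a neighbour in $C_\delta\subseteq C_{\gamma'}$. So it does lie in $T_{\gamma'}$, a contradiction.
\end{proof}

\subsection{Independence}\label{sec:examples}
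To \defn{attach a ray} to a clique $\{s_1,s_2,\dots\}$, add a new ray $y_1y_2\dots$ and join $y_n$ to $s_1,\dots,s_n$. This preserves chordality, and the ray becomes a side whose small sets are the finite ones. In the three chordal graphs below, the attached rays are the only inaccessible sides. To see this, extend the neighbourhood of an inaccessible side $C$ to a maximal clique $K$. Then $C$ avoids $K$, so it is a component of $G-K$ with infinite neighbourhood.
\begin{enumerate}
\item Take two disjoint countably infinite cliques, attach a ray to each, and add a vertex dominating both cliques. The two rays, taken alternately, form a regress. Their neighbourhoods are disjoint, so neither is eclipsed.
\item Attach two rays to one countably infinite clique. This is essentially Halin's example. Each ray is eclipsed, and there is no regress.
\item Take the comparability graph of the rooted infinite binary tree, and attach a ray to each of $\aleph_1$ of its branches. No vertex lies behind any side, so there is no regress and no eclipsed side. Listing first the tree and then one vertex from each ray gives a siege.
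\end{enumerate}
The first two graphs are countable, so each of the three graphs has exactly one type of obstruction.

\section{Constructing perfect well-orderings}\label{sec:sufficiency}

Until Section~\ref{sec:proof}, the graph $G$ is chordal. For a set $X$ disjoint from a side $Z$, put $\sh_Z(X)=\bigcup_{x\in X}\sh_Z(x)$. Call $X$ \defn{safe} if $\sh_Z(X)$ is small for every side $Z$ disjoint from $X$. Only inaccessible sides need to be checked, and the union of two safe sets is safe.

\subsection{Extending beyond a safe set}

\begin{lemma}[Extension Lemma]\label{lem:extension}
Let $X$ be safe and $v\in V$. Then every perfect well-ordering of $\conv(X)$ is an initial segment of a perfect well-ordering of $\conv(X\cup\{v\})$.
\end{lemma}

\begin{proof}
Let $H$ be convex with $X\subseteq H\subseteq\conv(X\cup\{v\})$ and $v\notin H$. The component $E$ of $G-H$ containing $v$ is a side. We show that it is accessible.

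The set $A=\sh_E(X)$ is small, so there is a finite connected $Q\subseteq E$ with $v\in Q$ and $A\subseteq N(Q)$. By Lemma~\ref{lem:basic}(ii), it suffices to show that $N(E)\subseteq N(Q)$. Suppose that $s\in N(E)\setminus N(Q)$. Let $D\subseteq E$ be the component of $G-N[s]$ containing $Q$. Then $N(D)$ is a clique that contains $A$, and $s\notin N[D]$. Let $K$ consist of $N[D]$ and all components of $G-N(E)$ that meet $X$. These components differ from $E$ and have their neighbourhoods in $A$, so they are also components of $G-N(D)$. Hence $K$ is convex. It contains $X\cup\{v\}$ but not $s$, although $s\in H\subseteq\conv(X\cup\{v\})$. This is a contradiction.

By Lemma~\ref{lem:basic}(iii), some $w\in E\cap\conv(X\cup\{v\})$ dominates $N(E)$. Its neighbours in $H$ form the clique $N(E)$, and $H\cup\{w\}$ is again convex. Starting from $H=\conv(X)$, append such vertices one at a time, taking unions at limits. The process stops only when $v\in H$, and then $H=\conv(X\cup\{v\})$.
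\end{proof}

A \defn{list} is a well-ordered sequence of vertices, possibly with repetitions. We identify its initial segments, which include the whole list, with their sets of terms. Applying the Extension Lemma along a list, with unions at limits, gives the following.

\begin{corollary}\label{cor:safe}
If $V$ has a list whose initial segments are all safe, then $G$ has a perfect well-ordering.\qed
\end{corollary}

\subsection{The sides that a vertex lies behind}\label{sec:behind}
In this subsection, $G$ has no regress and no eclipsed side. For sides $C$ and $C'$, write $C\prec C'$ if some vertex of $N(C')$ lies behind $C$. As there is no regress, $\prec$ is well-founded, and in particular has no cycles. Let $\cF(v)$ be the set of sides that $v$ lies behind. All its members are inaccessible.

\begin{lemma}\label{lem:order}
Let $C$ and $C'$ be inaccessible sides, and let $v\in V$.
\begin{enumerate}
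\item If $C'$ lies behind $C$, then $C\prec C'$.
\item If $C\prec C'$, then $C\subseteq C'$ or $C'$ lies behind $C$.
\item The relation $\prec$ well-orders $\cF(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $N(C')\cap N(C)\subseteq F(C')$ is small for $C'$. So $C'$ has a neighbour outside $N(C)$, and this lies in the same component of $G-N(C)$ as $C'$.

(ii) The clique $N(C')$ meets a component $D$ of $G-N(C)$ that lies behind $C$. It therefore avoids $C$, so $C$ lies in a component of $G-N(C')$. If this component is not $C'$, then $C'$ avoids $N[C]$. As $C'$ has a neighbour in $D$, it then lies in $D$.

(iii) Since $\prec$ is well-founded, it suffices to show that distinct $C,C'\in\cF(v)$ are comparable. Suppose not. Let $D$ and $D'$ be the components containing $v$ of $G-N(C)$ and $G-N(C')$, respectively. Then $N(C')$ avoids $D$ and $N(C)$ avoids $D'$, so $D=D'$. Thus $N(D)\subseteq N(C)\cap N(C')$, and $N(D)$ is large for both sides. A vertex of $N(C')\setminus N(C)$ would dominate $N(D)$, so it would lie outside $C$ and behind $C$. Hence there is no such vertex, and by symmetry $N(C)=N(C')$. But then $C'$ lies behind $C$, and (i) gives $C\prec C'$.
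\end{proof}

\begin{lemma}\label{lem:front}
Let $Z$ be an inaccessible side, and let $R(Z)$ be the union of all sides that $Z$ lies behind. Then $\sh_Z(R(Z))$ is small.
\end{lemma}

\begin{proof}
If $Z$ lies behind $C$, then $C$ avoids $N[Z]$, and so lies in a component $K_C\neq Z$ of $G-N(Z)$. The set $N(K_C)$ is small for $Z$. Otherwise $C$ would lie behind $Z$, and Lemma~\ref{lem:order}(i) would give $C\prec Z\prec C$.

Consider two such sides $C,C'$ with $K_C\neq K_{C'}$, named so that $C'\not\prec C$. Suppose that $t\in N(K_C)\setminus N(C')$. Then $K_C\cup\{t\}\cup Z$ is connected and avoids $N(C')$. So $C$, like $Z$, lies behind $C'$, contrary to Lemma~\ref{lem:order}(i). Hence $N(K_C)\subseteq N(C')\cap N(Z)\subseteq F(Z)$.

Thus at most one of the components $K_C$ has a neighbour outside the small set $F(Z)$, and the lemma follows.
\end{proof}

Write $u\lhd v$ if $u\in N(C)$ for some $C\in\cF(v)$. An infinite descending sequence for $\lhd$ would give a regress, so $\lhd$ extends to a well-ordering of $V$. Fix one, and let $r(Y)$ denote the first vertex of a non-empty set $Y$ in it. We shall enter a side $C$ at $r(C)$. The next two lemmas locate this vertex with respect to other sides.

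\begin{lemma}\label{lem:transitive}
If $C\in\cF(v)$ and $r(C)$ lies behind a side $Z$, then $Z\in\cF(v)$ and $Z\prec C$.
\end{lemma}

\begin{proof}
All of $N(Z)$ precedes $r(C)$, so $N(Z)$ avoids $C$. Hence $C$ is contained in a component $K$ of $G-N(Z)$ that lies behind $Z$, and $Z\prec C$ by Lemma~\ref{lem:order}(i).

Let $D$ be the component of $G-N(C)$ containing $v$. The set $N(D)$ is large for $C$, whereas $N(C)\cap N(Z)\subseteq F(C)$ is small. So $D$ has a neighbour in $N(C)\setminus N(Z)\subseteq K$. Moreover, $D$ avoids $N(Z)$, since $C\not\prec Z$. Thus $v\in D\subseteq K$.
\end{proof}

\begin{lemma}\label{lem:position}
Let $C\in\cF(v)$, and let $Z$ be an inaccessible side such that $r(C)$ lies neither in $Z$ nor behind $Z$. Then one of the following holds:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $C\subseteq R(Z)$;
\item $v$ and $r(C)$ lie in the same component of $G-N(Z)$;
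\item $N(Z)$ meets $C$, and $v$ lies in a component $K$ of $G-N(Z)$ with $N(C)\subseteq N[K]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $S=N(C)$ and $T=N(Z)$, and let $D$ be the component of $G-S$ containing $v$.

Suppose first that $T$ meets $C$. Then $T$ avoids $D$, and $S\cap T$ is small for $C$. So $D$ has a neighbour in $S\setminus T$. The component of $G-T$ containing $D$ therefore meets the clique $S$, and (c) holds.

Otherwise $C$ lies in a component $K$ of $G-T$. By assumption, $K\neq Z$ and $N(K)$ is small for $Z$. As $S\subseteq N[K]$, the set $S$ avoids $Z$ and $T\setminus S\neq\emptyset$. So $Z\cup(T\setminus S)$ lies in a component $L\neq C$ of $G-S$, and $S\cap T\subseteq N(L)$. If $L$ lies behind $C$, then (a) holds. If not, then $D\neq L$, so $D$ avoids $T$. Also $S\cap T$ is then small for $C$, so $D$ has a neighbour in $S\setminus T\subseteq K$. Hence $D\subseteq K$, and (b) holds.
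\end{proof}

Let $W_v$ be the list consisting of the vertices $r(C)$ for $C\in\cF(v)$, in the order $\prec$, followed by $v$.

\begin{lemma}\label{lem:safe}
\leavevmode
\begin{enumerate}
\item Every initial segment of a list $W_v$ is safe.
\item If $X$ surrounds no side, then $\bigcup_{v\in X}W_v$ is safe.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be one of these sets, and let $Z$ be an inaccessible side disjoint from $U$. By Lemma~\ref{lem:transitive}, a term of $W_v$ that lies behind $Z$ is preceded in $W_v$ by $r(Z)\in Z$. So no vertex of $U$ lies behind $Z$. Thus each vertex of $U$ has a small shadow on $Z$, and Lemma~\ref{lem:position} applies to all the terms $r(C)$ that make up $U$. The terms of type (a) together have a small shadow, by Lemma~\ref{lem:front}.

(i) The terms of type (b) all have the same shadow. If $C\prec C'$ are both of type (c), then both meet the clique $N(Z)$, so $C'$ does not lie behind $C$. By Lemma~\ref{lem:order}(ii) we get $C\subseteq C'$, so $r(C')$ is no later than $r(C)$ in our fixed well-ordering. A non-increasing well-ordered sequence in a well-ordered set takes only finitely many values. Hence type (c) contributes only finitely many vertices, and $\sh_Z(U)$ is small.

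(ii) Since $X\subseteq U$ does not surround $Z$, the set $A=\sh_Z(X)$ is small. It contains the shadows of all terms of type (b). Let $E$ be the component of $G-A$ containing $Z$. Consider $v\in X$ and $C\in\cF(v)$ of type (c) with $\sh_Z(r(C))\not\subseteq A$. Then $r(C)\in E$. The component $K$ in (c) satisfies $K\neq Z$ and $N(K)\subseteq A$, so it is a component of $G-A$ other than $E$. Therefore $E$ avoids $N[K]\supseteq N(C)$. It follows that $r(C)\in E\subseteq C$, and so $r(C)=r(E)$. Thus at most one vertex of $U$ has a shadow not contained in $A\cup\sh_Z(R(Z))$, and $\sh_Z(U)$ is small.
\end{proof}

\subsection{Sets that surround no side}
Now assume that $G$ has none of the three obstructions. Fix a sufficiently large regular cardinal $\chi$. A \defn{model} is an elementary submodel $M$ of $H(\chi)$ with $G\in M$. Recall that a countable set belonging to a model is a subset of it. The following argument is in the spirit of the reflection proofs in Dow's survey \cite{Dow}.

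\begin{lemma}\label{lem:models}
If $M$ is a model, then $M\cap V$ surrounds no side.
\end{lemma}

\begin{proof}
We first prove two claims about any model $M$ and any side $C$ surrounded by $M\cap V$. Let $\cP$ be the set of small shadows on $C$ of vertices in $M$. Its union is large, and $\cP\subseteq M$ by Lemma~\ref{lem:triple}.

\begin{claim}\label{claim:one}
No vertex of $M$ lies behind $C$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:one}]\renewcommand{\qedsymbol}{$\blacksquare$}
Suppose that $C\in\cF(v)$ with $v\in M$. Choose $P\in\cP$ with $P\not\subseteq F(C)$. Let $C'$ be the $\prec$-least side in $\cF(v)$ with $P\subseteq N(C')$. Then $C'\in M$, so $C'$ contains a vertex of $M$, and thus $C'\not\subseteq C$. Hence $C'\prec C$, and $C$ lies behind $C'$ by Lemma~\ref{lem:order}(ii). But then $P\subseteq F(C)$, a contradiction.
\end{proof}

\begin{claim}\label{claim:two}
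If a vertex set $Y\in M$ meets $C$, then $Y\cap M$ surrounds $C$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:two}]\renewcommand{\qedsymbol}{$\blacksquare$}
Let $P\in\cP$. As $P$ is small, some finite connected $Q\subseteq C$ meets $Y$ and has $P\subseteq N(Q)$. By Lemma~\ref{lem:basic}(ii), there is $P'\in\cP$ with $P'\not\subseteq N[Q]$. Since $Y,P,P'\in M$, elementarity gives a finite connected set $Q'\in M$ with
\[Q'\cap Y\neq\emptyset,\qquad P\subseteq N(Q'),\qquad P'\not\subseteq N[Q'].\]
The set $Q'\subseteq M$ avoids $C$, and by the last condition it avoids the clique $N(C)$. So it lies in a component $D\neq C$ of $G-N(C)$ with $P\subseteq N(D)$. Thus every $P\in\cP$ is contained in the shadow of a vertex of $Y\cap M$. These shadows are small by Claim~\ref{claim:one}.
\end{proof}

Suppose that the lemma fails. Choose a model $M$, a side $C$ surrounded by $M\cap V$, and a vertex set $Y\in M$ meeting $C$, with $\kappa=|Y|$ least among all such triples. There are such triples, since $Y=V$ is allowed. As $Y\not\subseteq M$, the cardinal $\kappa$ is uncountable.

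Assume first that $\kappa$ is regular. Define a sequence $(x_\alpha)_{\alpha<\kappa}$, with initial segments $X_\delta=\{x_\alpha\colon\alpha<\delta\}$, as follows. The terms with successor index enumerate $Y$. If $\delta$ is a limit and $X_\delta$ surrounds a side, choose $x_\delta$ in such a side. All other terms are arbitrary. This sequence is not a siege, so there is a club $\Gamma\subseteq\kappa$ such that $X_\delta$ surrounds no side for $\delta\in\Gamma$. By elementarity, we may take the sequence and $\Gamma$ in $M$.

Let $\delta=\sup(M\cap\kappa)$. For $\alpha\in M\cap\kappa$, the set $X_\alpha$ belongs to $M$, so it avoids $C$ by the minimality of $\kappa$. Hence $X_\delta$ avoids $C$. In particular $\delta<\kappa$, and then $\delta\in\Gamma$ because $\Gamma\cap M$ is cofinal in $\delta$. But $Y\cap M\subseteq X_\delta$, so $X_\delta$ surrounds $C$ by Claim~\ref{claim:two}. This is a contradiction.

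Now assume that $\kappa$ has cofinality $\theta<\kappa$. Then $M$ contains a sequence $(Y_\xi)_{\xi<\theta}$ of sets of size less than $\kappa$ with union $Y$. Put
\[M'=\{f(\xi)\colon \xi<\theta,\ f\in M\text{ a function with domain }\theta\}.\]
This is a model containing $M\cup\theta$. Indeed, finitely many parameters from $M'$ can be indexed by a single $\xi<\theta$, and $M$ contains a function that chooses a witness to a given formula for each $\xi$ that has one. So the Tarski--Vaught test applies. For each $f$ as above, the vertices in its range form a member of $M$ of size at most $\theta$, which avoids $C$ by the minimality of $\kappa$. Hence $M'\cap V$ avoids $C$, and so surrounds it. But some $Y_\xi\in M'$ meets $C$, contrary to the minimality of $\kappa$.
\end{proof}

The next step uses the idea behind Davies trees; see \cite{Soukup}.

\begin{corollary}\label{cor:list}
There is a list of $V$ in which no initial segment surrounds a side.
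\end{corollary}

\begin{proof}
We show by induction on $|M|$ that $M\cap V$ has such a list for every model $M$. The case $M=H(\chi)$ is the assertion. If $M$ is countable, any list of length at most $\omega$ will do, by Lemma~\ref{lem:models}.

Otherwise, write $M$ as the union of a well-ordered chain of smaller models $M_i$, and concatenate their lists. A proper initial segment is the union of a set $V\cap\bigcup_{j<i}M_j$ and an initial segment of the list for $M_i$. Since $\bigcup_{j<i}M_j$ is empty or a model, neither set surrounds a side. So their union does not. The whole list is covered by Lemma~\ref{lem:models}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:chordal}]
By Lemmas~\ref{lem:star} and~\ref{lem:reduction}, the theorem follows from the first assertion of the corollary, applied to $G^*$. One direction of that assertion is Lemma~\ref{lem:necessity}.

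For the other, let $G$ be chordal with none of the obstructions. Take a list as in Corollary~\ref{cor:list}, and replace each term $v$ by the list $W_v$. An initial segment of the new list has the form $U\cup\bigcup_{v\in X}W_v$, where $X$ is an initial segment of the old list and $U$ is a possibly empty initial segment of some $W_u$. It is safe by Lemma~\ref{lem:safe}. So Corollary~\ref{cor:safe} gives a perfect well-ordering.

Finally, let $G$ be a chordal graph of singular cardinality that has an obstruction. Let $\kappa$ be its length if it is a siege, and let $\kappa=\aleph_0$ otherwise. Then $\kappa$ is regular and at most $|V|$, so $\kappa<|V|$. Take a model $M$ of size $\kappa$ that contains the obstruction and all ordinals up to $\kappa$. By elementarity, each side $C\in M$ gives a side $C\cap M$ of $G[V\cap M]$ with neighbourhood $N(C)\cap M$. The shadow on it of a vertex $x\in M\setminus C$ is $\sh_C(x)\cap M$. A subset $A\in M$ of $N(C)$ is small for $C$ if and only if $A\cap M$ is small for $C\cap M$. Hence the obstruction persists in $G[V\cap M]$, and this smaller graph has no perfect well-ordering.
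\end{proof}

\section{Decompositions into finite primes}

We use three known facts about separators. First, let $A$ and $B$ be disjoint connected sets with no edge between them. Then some set $S$ avoiding both separates them in such a way that the components containing $A$ and $B$ both have neighbourhood $S$. These sets $S$ are exactly the minimal separators of $A$ and $B$ that avoid $A\cup B$ \cite[Lemma~3.3]{PRS}. Second, in a chordal graph they are cliques \cite[Corollary~3.4]{PRS}. Third, if all minimal separators of two non-adjacent vertices are finite, then there are only finitely many of them \cite[Theorem~1]{Halin92}.

\begin{lemma}\label{lem:hull}
If no two distinct sides of $G$ have the same infinite neighbourhood, then finite sets have finite convex hulls in $G^*$.
\end{lemma}

\begin{proof}
We work in $G^*$. Let $S$ be a minimal separator of two non-adjacent vertices $a,b$. By Lemma~\ref{lem:basic}(ii), any two vertices of $S$ have common neighbours in both the component of $a$ and the component of $b$. By Lemma~\ref{lem:star}(iii), they are adjacent in $G$. So both components are sides of $G$, and $S$ is finite. Hence there are only finitely many such $S$. Each inner vertex $u$ of an induced $a$--$b$ path $P$ lies in one of them, as we see by separating the two components of $P-u$. Thus the induced $a$--$b$ paths cover only finitely many vertices.

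It remains to recall the argument that $\conv(X)$ is the union of the induced paths with ends in $X$; compare \cite{FJ}. Let $u\notin X$ lie on no such path. For $x\in X$, put $A_x=\{x\}$ if $x\in N(u)$. Otherwise put $A_x=N(D_x)$, where $D_x$ is the component of $G^*-N[u]$ containing $x$. Each $A_x$ is a clique. If distinct $a\in A_x$ and $b\in A_y$ were non-adjacent, then $a\notin A_y$ and $b\notin A_x$, and $aub$ would extend to an induced $x$--$y$ path. So $\bigcup_xA_x$ is a clique. Together with the sets $D_x$, it forms a convex set that contains $X$ and avoids $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Suppose that $G$ has a simplicial tree-decomposition $(B_\lambda)_{\lambda<\sigma}$ into finite primes. Its factors are the parts of a tree-decomposition in the usual sense. A connected graph with a tree-decomposition into finite parts has a normal spanning tree (see the proof of \cite[Lemma~3.2]{PRS}), so (i) holds.

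Order $V$ as in Lemma~\ref{lem:toorder}. Then every vertex has only finitely many earlier neighbours in $G^*$. If distinct sides $C,C'$ have the same neighbourhood $S$ and $\min C<\min C'$, then $S$ consists of earlier neighbours of $\min C'$, by Lemma~\ref{lem:forced}. This gives (ii).

By Lemma~\ref{lem:toorder}, every finite clique of $G^*$ lies in a factor. If $v\notin B_\lambda$ were close to all of $B_\lambda$, the same lemma would give $\ell(v)>\lambda$ and then $B_\lambda\subseteq S_{\ell(v)}$, contrary to (S3). So the factors are maximal cliques of $G^*$, and (iii) follows from Lemma~\ref{lem:star}(iv).

Conversely, assume (i)--(iii). Working in $G^*$, we construct finite maximal cliques as in Lemma~\ref{lem:todecomposition}. Let $H$ be the union of the cliques chosen so far. Let $E$ be a component of $G^*-H$ whose neighbourhood is a finite clique, and let $v\in E$. We first show how to cover $v$ with finitely many further cliques inside $N[E]$.

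The set $K=\conv(N(E)\cup\{v\})$ is finite by Lemma~\ref{lem:hull}. By Lemma~\ref{lem:basic}, some $w\in E\cap K$ dominates $N(E)$. Extend $N(E)\cup\{w\}$ to a maximal clique $K'$ of $G^*[K]$. By (iii), extend $K'$ to a finite maximal clique $B$ of $G^*$. Then $N(E)\subsetneq B\subseteq N[E]$, and we append $B$ to our sequence.

If $v\notin B$, let $E'$ be the component of $G^*-(H\cup B)$ containing $v$, so that $N(E')\subseteq B$. Any $b\in B\setminus K$ lies in a component $D$ of $G^*-K$. The clique $N(D)\subseteq K$ contains $K'$, and so equals $K'$. As $E'$ avoids $K'$ and contains $v\in K$, it avoids $N[D]$, so $b\notin N(E')$. Thus $N(E')\subseteq K$, and we may repeat the step with $E'$ and the same set $K$. Each step covers a new vertex of $K$, so $v$ is covered after finitely many steps.

Now fix a normal spanning tree of $G$, and proceed in $\omega$ rounds, starting from $H=\emptyset$. In each round, apply the procedure above to all components $E$ of $G^*-H$ in turn, taking as $v$ the least vertex of $E$ in the tree-order. Such a vertex exists whenever $E$ is connected in $G$, which is clear in the first round. In later rounds, $N(E)$ lies in one of the chosen cliques $B$. If two vertices of $N(E)$ were non-adjacent in $G$, then a common neighbour of them in $E$ would dominate $B$ by Lemma~\ref{lem:star}(iii), contrary to maximality. So $N(E)$ is a finite clique of $G$, and $E$ is connected in $G$ by Lemma~\ref{lem:star}(i).

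If some vertex $u$ were never covered, the vertices $v$ chosen in its successive components would be infinitely many distinct vertices below $u$ in the tree-order. This is impossible. So Lemma~\ref{lem:todecomposition} gives a simplicial decomposition of $G$ into finite primes. Every $S_\mu$ with $\mu>0$ is a finite clique, and hence lies in an earlier factor by Lemma~\ref{lem:toorder}. The decomposition is therefore a simplicial tree-decomposition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCKR} N.~Bowler, J.~Carmesin, P.~Komj\'ath and C.~Reiher, \emph{The colouring number of infinite graphs}, Combinatorica \textbf{39} (2019).

\bibitem{CNSS} M.~Chudnovsky, T.~Nguyen, A.~Scott and P.~Seymour, \emph{The vertex sets of subtrees of a tree}, arXiv:2506.03603 (2025).

\bibitem{DiestelMinors} R.~Diestel, \emph{Simplicial minors and decompositions of graphs}, Math. Proc. Cambridge Philos. Soc. \textbf{103} (1988).

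\bibitem{DiestelI} R.~Diestel, \emph{Simplicial tree-decompositions of infinite graphs I}, J. Combin. Theory Ser. B \textbf{48} (1990).

\bibitem{DiestelII} R.~Diestel, \emph{Simplicial tree-decompositions of infinite graphs II. The existence of prime decompositions}, J. Combin. Theory Ser. B \textbf{50} (1990).

\bibitem{DiestelSurvey} R.~Diestel, \emph{Decomposing infinite graphs}, Discrete Math. \textbf{95} (1991).

\bibitem{DiestelBook} R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

\bibitem{Dow} A.~Dow, \emph{An introduction to applications of elementary submodels to topology}, Topology Proc. \textbf{13} (1988).

\bibitem{FJ} M.~Farber and R.~E.~Jamison, \emph{Convexity in graphs and hypergraphs}, SIAM J. Algebraic Discrete Methods \textbf{7} (1986).

\bibitem{FG} D.~R.~Fulkerson and O.~A.~Gross, \emph{Incidence matrices and interval graphs}, Pacific J. Math. \textbf{15} (1965).

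\bibitem{Halin64} R.~Halin, \emph{\"Uber simpliziale Zerf\"allungen beliebiger (endlicher oder unendlicher) Graphen}, Math. Ann. \textbf{156} (1964).

\bibitem{Halin84} R.~Halin, \emph{On the representation of triangulation graphs in trees}, European J. Combin. \textbf{5} (1984).

\bibitem{Halin92} R.~Halin, \emph{Some finiteness results concerning separation in graphs}, Discrete Math. \textbf{101} (1992).

\bibitem{KT} I.~K\v{r}\'i\v{z} and R.~Thomas, \emph{Clique-sums, tree-decompositions and compactness}, Discrete Math. \textbf{81} (1990).

\bibitem{Kunen} K.~Kunen, \emph{Set Theory}, College Publications, 2011.

\bibitem{Pitz} M.~Pitz, \emph{Proof of Halin's normal spanning tree conjecture}, Israel J. Math. \textbf{246} (2021).

\bibitem{PRS} M.~Pitz, L.~Real and R.~Schaut, \emph{On tree-decompositions for infinite chordal graphs}, arXiv:2603.24305 (2026).

\bibitem{Soukup} D.~T.~Soukup and L.~Soukup, \emph{Infinite combinatorics plain and simple}, J. Symb. Log. \textbf{83} (2018).

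\end{thebibliography}

\end{document}
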